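# The power of masking methods, by symmetry and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty, Lee and Katsevich found the limiting power of three adaptive multiple testing procedures under two priors. We give one short proof of all six formulas, over their whole parameter range. At every sample size, symmetry turns each procedure into a univariate normal means problem with one random signal strength. Finding the limit of that strength requires the phase transition for principal components, which we derive from symmetry and convexity instead of citing it.

## 1. The theorem

Fix $h>0$, $\gamma\in(0,1]$ and $q\in(0,1)$. The matrix $X$ has rows
$$X_j=h\xi_jv+\varepsilon_j\in\mathbb R^d,\qquad j=1,\dots,m,$$
where $v$ is a unit vector and $\varepsilon_j\sim N(0,I_d)$. Each $\xi_j$ is $0$ with probability $1-\gamma$ and is otherwise a copy of a variable $Z$. All these variables are independent. The non-nulls are $\mathcal H_1=\{j\le m:\xi_j\ne0\}$.

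A procedure learns a unit vector $\hat v$ from an $n\times d$ matrix $Y$ and gives a vector $x$ the score $T(\langle\hat v,x\rangle)$. There are two cases. The laws $G_0,G_1$ will describe the answer.

| Prior | $Z$ | $\hat v$ | $T(y)$ | $G_0$ | $G_1$ |
|---|---|---|---|---|---|
| Case 1: point mass | $1$ | normalized mean of the rows of $Y$ | $y$ | $N(0,1)$ | $N(\mu,1)$ |
| Case 2: subspace | $N(0,1)$ | top eigenvector of $Y^\top Y$ | $y^2$ | $\chi_1^2$ | $(1+\mu^2)\chi_1^2$ |

Each procedure converts its scores $S_j$ to $p$-values $p_j=\bar G_m(S_j)$, $j\le m$, and applies Benjamini–Hochberg (BH) at level $q$. Below, $\tilde X$ is an independent standard Gaussian matrix, and $\bar G_0,\bar G_1$ are the survival functions of $G_0,G_1$.

* **Split BH**, with $\pi_s\in(0,1)$. Here $Y=\sqrt{\pi_s}X+\sqrt{1-\pi_s}\tilde X$, and the rows of $\sqrt{1-\pi_s}X-\sqrt{\pi_s}\tilde X$ are scored. The function $\bar G_m$ is the null survival function given $\hat v$, which is $\bar G_0$.
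* **BONuS**, a variant of the method of [2]. Here $Y$ is $X$ with the $\tilde m$ rows of $\tilde X$ appended, and all rows of $Y$ are scored. The calibration is $\bar G_m(y)=(1+\#\{j>m:S_j\ge y\})/(1+\tilde m)$. The row shuffle used in [1] affects neither learner.
* **In-sample BH.** Here $Y=X$ and its rows are scored. The calibration is $\bar G_m(y)=\mathbb P(S_{j_0}\ge y\mid\xi)$ for a null index $j_0$.

Let $m,d,\tilde m\to\infty$ with $d/m\to c\in[0,\infty)$ and $m/(m+\tilde m)\to\pi_a\in[0,1]$. The signal strengths $h_L,h_S$ in the learning and scoring data, and $\bar c=\lim nd/m^2$, are as follows.

| Procedure | $n$ | $h_L$ | $h_S$ | $\bar c$ |
|---|---|---|---|---|
| Split BH | $m$ | $\sqrt{\pi_s}\,h$ | $\sqrt{1-\pi_s}\,h$ | $c$ |
| BONuS | $m+\tilde m$ | $h$ | $h$ | $c/\pi_a\in[0,\infty]$ |
| In-sample BH | $m$ | $h$ | $h$ | $c$ |

Put $\mu=h_S\tau$, where $\tau\ge0$ is given by
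$$\tau^2=\frac{\gamma^2h_L^2}{\gamma^2h_L^2+\bar c}\quad\text{(Case 1)},\qquad
\tau^2=\frac{\bigl(1-\bar c/(\gamma^2h_L^4)\bigr)_+}{1+c/(\gamma h_L^2)}\quad\text{(Case 2)}.$$

**Theorem** ([1, Theorems 1 and 2]). *For each procedure and each case, the fraction $\mathrm{TPP}$ of $\mathcal H_1$ that is rejected converges in probability to*
$$\mathrm{TPR}=\bar G_1(y_*),\qquad y_*=\inf\Bigl\{y:\frac{\bar G_0(y)}{(1-\gamma)\bar G_0(y)+\gamma\bar G_1(y)}\le q\Bigr\}.\tag{1}$$

Here $\inf\emptyset=\infty$ and $\bar G_1(\infty)=0$. We exclude only the parameter values at which the statement is undefined: $h=0$ (no non-nulls), $\gamma=1$ for In-sample BH (no null index), and $c=\pi_a=0$ for BONuS ($\bar c=0/0$).

## 2. What was known and what is new

The only previous proof I know is that of [1]. It uses three master theorems and more than twenty lemmas. For each of the six combinations it establishes limit laws and asymptotic pairwise independence of the scores.

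In Case 2, that proof also imports the Baik–Ben Arous–Péché transition [3], in the forms due to Paul [4] and to Benaych-Georges and Nadakuditi [5]. These rest on resolvents and the Marchenko–Pastur law. Other approaches to the transition use tridiagonal models [6] or free probability [7, 8].

The present proof differs in three ways.

1. **An exact identity replaces asymptotic independence** (Lemma 3). It removes the leave-one-out and leave-two-out expansions, the joint limit laws, and the laws of large numbers for dependent arrays. One BH argument then serves all six combinations.
2. **No theorem about spiked matrices is used.** Lemma 1 proves the transition from two linear equations, both obtained by symmetry. It uses no resolvent or limiting spectral distribution. The statement is classical when $\alpha,r>0$, but I have not seen this derivation elsewhere.
3. **The boundary cases are included.** The theorems of [1] allow $c=0$ and $\pi_a\in\{0,1\}$. However, its BONuS lemmas assume $\pi_a>0$, and in Case 2 also $\pi_a<1$ and $c>0$. Its Case 2 in-sample lemma assumes $c>0$. Our proof covers all these values, as well as $\mu=0$.

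Three ideas are borrowed. The rotational decomposition of a singular vector appears in [4] and [1]. Reading an overlap off the derivative of a top eigenvalue is standard; see [7, §2.3]. The crossing-point analysis of BH follows [9, 10].

Beyond elementary probability and analysis, we use two textbook inequalities about pure noise. Throughout, $W$ is an $n\times d$ standard Gaussian matrix and $\|\cdot\|$ is the operator norm.

* **(G1)** $\mathbb E\|W\|\le\sqrt n+\sqrt d$ [11, Theorem 7.3.1].
* **(G2)** An $L$-Lipschitz function of a standard Gaussian vector has variance at most $L^2$ [12, Theorem 3.20].

We also use Pólya's theorem: monotone $[0,1]$-valued functions that converge pointwise to a continuous distribution or survival function converge uniformly. Its finite-grid proof works equally for convergence in probability.

**Conventions.** Limits of random variables are in probability. Take the $\xi_j$ from one infinite i.i.d. sequence. Almost surely, $|\mathcal H_1|/m\to\gamma$, and the empirical law of $(\xi_j)_{j\in\mathcal H_1}$ converges to that of $Z$, weakly and in second moment. *We fix such a realization and treat $\xi$ as deterministic.* Bounded convergence then gives the unconditional theorem.

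Give the appended rows of BONuS the coefficient $\xi_j=0$. Then in every procedure
$$Y=av^\top+W,\qquad a=h_L\xi\in\mathbb R^n,\qquad |a|^2/m\to\gamma h_L^2 .$$
In Case 2 the top eigenvalue is almost surely simple. The sign of $\hat v$ does not affect the scores, so we take $\langle\hat v,v\rangle\ge0$.

## 3. The learned direction

**Lemma 1.** *Let $Y=av^\top+W$ with $a$ and the unit vector $v$ deterministic. Suppose that $n,d\to\infty$, $|a|^2/n\to\alpha$ and $d/|a|^2\to r$, where $\alpha,r$ are finite and not both zero. Put $u=a/|a|$ and $\lambda=|a|/\sqrt n$. Let $\sigma$ be the top singular value of $Y/\sqrt n$, with left and right singular vectors $\hat u,\hat v$, and set*
$$t=\langle\hat v,v\rangle\ge0,\qquad s=\langle\hat u,u\rangle/\lambda .$$
*Then $\sigma$ converges to a positive constant, and*
$$t\to\sqrt{\frac{\Delta}{1+r}},\qquad s\to\sqrt{\frac{\Delta}{1+\alpha}},$$
*where $\Delta=(1-r/\alpha)_+$, read as $0$ if $\alpha=0$.*

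*Proof.* Note that $|a|\to\infty$ and $d/n\to\kappa:=\alpha r$. Let $M(x)=xuv^\top+W/\sqrt n$. Then $\sigma=\|M(\lambda)\|$, which is $O_P(1)$ by (G1). For every real $x$,
$$\|M(x)\|\ge\hat u^\top M(x)\hat v=\sigma+(x-\lambda)\,\lambda st.\tag{2}$$

**Step 1: symmetry gives two equations.** Let $z=Y^\top u=|a|v+W^\top u$. Then $Y=uz^\top+(I-uu^\top)W$, and the second term is independent of $z$. So, given $z$, the law of $Y$ is invariant under $Y\mapsto YO$ for every orthogonal $O$ fixing $z$. This map sends $\hat v$ to $\pm O^\top\hat v$.

Hence $\mathbb E[\langle\hat v,e\rangle^2\mid z]$ is the same for all unit vectors $e\perp z$. Summing over an orthonormal basis of $z^\perp$ shows that it is at most $1/(d-1)$. Splitting $v$ along $z$ and $z^\perp$ therefore gives
$$t=\frac{\langle z,v\rangle\langle z,\hat v\rangle}{|z|^2}+O_P(d^{-1/2}).$$
Here $\langle z,v\rangle=|a|+O_P(1)$, $|z|^2=(|a|^2+d)(1+o_P(1))$ and $\langle z,\hat v\rangle=u^\top Y\hat v=|a|\sigma s$. This yields the first relation below. The same argument applied to $Y^\top$ yields the second:
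$$t=\frac{|a|^2\,\sigma s}{|a|^2+d}\,(1+o_P(1))+O_P(d^{-1/2}),\qquad
\lambda s=\frac{|a|\sqrt n\,\sigma t}{|a|^2+n}\,(1+o_P(1))+O_P(n^{-1/2}).$$
Divide the second relation by $\lambda$, which makes its last term $O_P(1/|a|)$. We find that $s=O_P(1)$ and
$$(1+r)\,t=\sigma s+o_P(1),\qquad(1+\alpha)\,s=\sigma t+o_P(1).\tag{3}$$
Eliminating $s$,
$$\bigl(\sigma^2-(1+\alpha)(1+r)\bigr)\,t\to0.\tag{4}$$

**Step 2: convexity determines the norm.** We claim that $\|M(x)\|\to\varphi(x)$ for $x\ge0$, where
$$\varphi(0)=1+\sqrt\kappa,\qquad\varphi(x)^2=(1+\sqrt\kappa)^2+(x-\sqrt\kappa/x)_+^2\quad(x>0).\tag{5}$$

The functions $x\mapsto\mathbb E\|M(x)\|$ are convex, $1$-Lipschitz and even (replace $W$ by $-W$). They are at least $|x|$ by Jensen's inequality, and at most $1+\sqrt{d/n}$ at $0$ by (G1). By Arzelà–Ascoli, every subsequence has a further subsequence along which they converge to some function $\varphi$. Along it, $\|M(x)\|\to\varphi(x)$, since the variance is at most $1/n$ by (G2). It suffices to show that this $\varphi$ satisfies (5).

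Being even, convex and unbounded, $\varphi$ is constant on some interval $[0,x_0]$, with $x_0\ge 0$, and exceeds $\varphi(0)$ beyond it. Fix $x>x_0$. The matrix $\sqrt nM(x)$ satisfies the hypotheses of the lemma with $(\lambda,\alpha,r)=(x,x^2,\kappa/x^2)$, so (2) and (4) apply to it. Its overlap $t$ cannot tend to $0$, because (2) evaluated at $0$ would then give $\varphi(0)\ge\varphi(x)$. So (4) forces
$$\varphi(x)^2=(1+x^2)(1+\kappa/x^2)=(1+\sqrt\kappa)^2+(x-\sqrt\kappa/x)^2 .$$
As $x\downarrow x_0$, the left side tends to $\varphi(0)^2\le(1+\sqrt\kappa)^2$. Hence $x_0=\kappa^{1/4}$ and $\varphi(0)=1+\sqrt\kappa$. This proves (5), and the Lipschitz property gives $\sigma\to\varphi(\sqrt\alpha)\ge1$.

**Step 3: the slope determines the overlaps.** Suppose $\alpha>0$. By (5), $\varphi$ is differentiable at $\sqrt\alpha$. Taking $x=\sqrt\alpha\pm\epsilon$ in (2) traps $\lambda st$, up to $o_P(1)$, between the left and right difference quotients of $\varphi$ there. Letting $\epsilon\downarrow0$ gives $\lambda st\to\varphi'(\sqrt\alpha)$. Therefore
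$$\sigma st\to\frac{\varphi(\sqrt\alpha)\,\varphi'(\sqrt\alpha)}{\sqrt\alpha}=\Bigl(1-\frac{\kappa}{\alpha^2}\Bigr)_+=\Delta .$$
If $\alpha=0$, then $\sigma\to1$ and $r>0$, so (4) gives $t\to0$. Again $\sigma st\to\Delta$.

Multiplying the equations (3) by $t$ and $s$ respectively shows that $(1+r)t^2\to\Delta$ and $(1+\alpha)s^2\to\Delta$. Finally, $s\ge-o_P(1)$ by (3), since $t\ge0$. ∎

**Lemma 2.** *For each procedure and each case, $\langle\hat v,v\rangle\to\tau$.*

*Proof.* In Case 2, apply Lemma 1 with $\alpha=\gamma h_L^2\lim(m/n)$ and $r=c/(\gamma h_L^2)$. Then $r/\alpha=\bar c/(\gamma^2h_L^4)$, so $\Delta/(1+r)=\tau^2$.

In Case 1, $\hat v$ is the direction of $m^{-1}\sum_jY_j=bv+\eta$, where $b\to\gamma h_L$ and $\eta\sim N(0,nm^{-2}I_d)$. Since $d\to\infty$, we have $|\eta|^2\to\bar c\in[0,\infty]$ and $\langle\eta,v\rangle=o_P(|\eta|)$. Hence
$$\langle\hat v,v\rangle=\frac{b}{\sqrt{b^2+|\eta|^2}}+o_P(1)\to\tau.\qquad∎$$

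## 4. An exact formula for the scores

**Lemma 3.** *For each procedure and each case, after enlarging the probability space, there are a vector $g\sim N(0,I_n)$ and random scalars $A>0$, $B$, $\hat\mu$ such that*
$$S_j=A\,T(\hat\mu\xi_j+g_j)+B\quad\text{for all }j\le n,\qquad\text{and}\qquad\hat\mu\to\mu.\tag{6}$$
*For In-sample BH, $(A,B)$ converges to a constant $(A_0,B_0)$ with $A_0>0$.*

The three scalars may depend on $g$. What matters is that they do not depend on $j$.

*Proof.* Let $\zeta\sim N(0,1)$ and $R\sim\chi_{n-1}$ be independent of each other and of the data.

*Split BH.* The scored matrix is $h_S\xi v^\top+W'$, where $W'$ is standard Gaussian and independent of $Y$. Take $g=W'\hat v$, $A=1$, $B=0$ and $\hat\mu=h_S\langle\hat v,v\rangle$. Then $\hat\mu\to\mu$ by Lemma 2.

*BONuS and In-sample BH, Case 1.* The vector $\hat v$ is a function of the mean row $\bar W$, which is independent of the residuals $W_j-\bar W$. Put
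$$g_j=\langle\hat v,W_j-\bar W\rangle+\zeta/\sqrt n .$$
Given $\bar W$, the vector $g$ is centered Gaussian with covariance $(I-\mathbf 1\mathbf 1^\top/n)+\mathbf 1\mathbf 1^\top/n=I$. By Lemma 2, (6) holds with
$$A=1,\qquad B=\langle\hat v,\bar W\rangle-\zeta/\sqrt n,\qquad\hat\mu=h\langle\hat v,v\rangle.$$
For In-sample BH, $\bar W$ is the vector $\eta$ in the proof of Lemma 2, so $B\to c/\sqrt{\gamma^2h^2+c}$.

*BONuS and In-sample BH, Case 2.* Use the notation of Lemma 1, and let $O$ be orthogonal with $Ou=u$. The map $Y\mapsto OY$ preserves the law of $Y$, fixes $\hat v$, and sends $\hat u$ to $O\hat u$. Also $\hat u\ne\pm u$ almost surely. Hence
$$\hat u=\lambda s\,u+\sqrt{1-\lambda^2s^2}\;e,$$
with $e$ uniform on the unit sphere of $u^\perp$. So $g=\zeta u+Re$ is standard Gaussian.

Substitute $e=(g-\zeta u)/R$ and $u=h\xi/|a|$ into $Y\hat v=\sqrt n\,\sigma\hat u$. This gives $Y\hat v=\sqrt A\,(\hat\mu\xi+g)$, where
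$$A=\frac{n\sigma^2(1-\lambda^2s^2)}{R^2},\qquad
\hat\mu=h\Bigl(\frac R{\sqrt n}\,\frac{s}{\sqrt{1-\lambda^2s^2}}-\frac\zeta{|a|}\Bigr).$$
Squaring the coordinates gives the identity in (6), with $B=0$. By Lemma 1 and $R/\sqrt n\to1$, the scalar $A$ has a positive constant limit, and
$$\hat\mu\to h\sqrt{\frac{\Delta}{1+\alpha-\alpha\Delta}}=h\sqrt{\frac\Delta{1+r}}=\mu .$$
The middle equality holds because $\alpha-\alpha\Delta=r$ whenever $\Delta>0$. ∎

## 5. Proof of the theorem

**Calibration.** By (6), $p_j=K(T(\hat\mu\xi_j+g_j))$, where $K(y)=\bar G_m(Ay+B)$. In each procedure $K(y)\to\bar G_0(y)$ for every $y$:

* For Split BH, $K=\bar G_0$.
* For BONuS, $A$ and $B$ cancel, leaving $K(y)=(1+\#\{j>m:T(g_j)\ge y\})/(1+\tilde m)$. The law of large numbers applies.
* For In-sample BH, $\bar G_m$ is the survival function of $A\,T(g_{j_0})+B$. By the theorems of Slutsky and Pólya, it converges uniformly to $\bar G_0((\,\cdot-B_0)/A_0)$. Evaluate it at $Ay+B\to A_0y+B_0$.

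By Pólya's theorem, $\|K-\bar G_0\|_\infty\to0$. Define the independent variables $p_j^*=\bar G_0(T(\mu\xi_j+g_j))$. The function $\bar G_0(T(y))$ equals $1-\Phi(y)$ or $2(1-\Phi(|y|))$, so it is $1$-Lipschitz. Therefore
$$\frac1m\sum_{j\le m}|p_j-p_j^*|\le\|K-\bar G_0\|_\infty+|\hat\mu-\mu|\cdot\frac1m\sum_{j\le m}|\xi_j|\to0.\tag{7}$$

**The law of the $p$-values.** For an independent $\zeta\sim N(0,1)$, the variable $T(\mu Z+\zeta)$ has law $G_1$. Let $\beta$ be the distribution function of $\bar G_0(T(\mu Z+\zeta))$. It is continuous and satisfies $\beta(\bar G_0(y))=\bar G_1(y)$. Put $F(p)=(1-\gamma)p+\gamma\beta(p)$ for $p\in[0,1]$.

Let $\hat F$ and $\hat\beta$ be the empirical distribution functions of $(p_j)_{j\le m}$ and $(p_j)_{j\in\mathcal H_1}$. Then
$$\|\hat F-F\|_\infty\to0,\qquad\|\hat\beta-\beta\|_\infty\to0.\tag{8}$$
Indeed, with $p_j^*$ in place of $p_j$, their values at a fixed $p$ have variance $O(1/m)$. Their means tend to $F(p)$ and $\beta(p)$, by the weak convergence of the empirical law of the $\xi_j$. By (7) and the continuity of $F$ and $\beta$, the same pointwise limits hold for the $p_j$. Pólya's theorem gives (8).

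**The BH threshold.** BH rejects the hypotheses with $p_j\le\hat p$, where
$$\hat p=\max\{p\in[0,1]:q\hat F(p)\ge p\}.$$
Let $D(p)=qF(p)-p$ and $p_*=\max\{p\in[0,1]:D(p)\ge0\}$. Then $D(0)=0>D(1)$, and
$$D>0\ \text{ on }(0,p_*),\qquad D<0\ \text{ on }(p_*,1].\tag{9}$$
The second assertion is the definition of $p_*$. If $\mu=0$, then $D(p)=(q-1)p$, so $p_*=0$ and the first is vacuous. If $\mu>0$, then $\beta'(\bar G_0(y))$ is the likelihood ratio of $G_1$ to $G_0$ at $y$. This is proportional to $e^{\mu y}$ or $e^{\mu^2y/(2+2\mu^2)}$, so it increases strictly with $y$. Thus $\beta$ and $D$ are strictly concave, which gives the first assertion.

By (8) and (9), $\hat p\to p_*$. Hence
$$\mathrm{TPP}=\hat\beta(\hat p)\to\beta(p_*).$$
Finally, the condition in (1) says $D(\bar G_0(y))\ge0$, that is, $\bar G_0(y)\le p_*$. So $\bar G_0(y_*)=p_*$ and $\beta(p_*)=\bar G_1(y_*)$. ∎

## 6. Supplement: the expansion for few null samples

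The same concavity gives a short proof of the secondary results of [1], its Theorems 3 and 4. They concern a deterministic proxy $\mathrm{TPR}'$ for the power of BONuS.

Let $\mu(\rho)$ be the BONuS value of $\mu$ computed with $\bar c=c(1+\rho)$, and let $\delta=1/(1+\tilde m)$. The proxy is (1) with $\mu=\mu(\tilde m/m)$ and with numerator $\delta+(1-\delta)\bar G_0(y)$.

**Proposition.** *Let $c>0$, and in Case 2 let $\gamma^2h^4>c$. There are constants $\eta_1,\eta_2>0$ such that, as $\tilde m\to\infty$ and $\tilde m/m\to0$,*
$$\mathrm{TPR}'=\mathrm{TPR}_{\text{in-sample}}-\frac{\eta_1}{\tilde m}-\eta_2\frac{\tilde m}m+o\Bigl(\frac1{\tilde m}+\frac{\tilde m}m\Bigr).$$

The condition $c>0$ is needed for $\eta_2>0$, since $\mu(\rho)$ is constant when $c=0$.

*Proof.* Write $\beta_\mu$ and $D_\mu$ to show the dependence on $\mu$. The proxy equals $\beta_\mu(p)$ at the largest $p$ for which
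$$J(p,\mu,\delta):=D_\mu(p)-\delta(1-p)\ge0.$$
For $0<p<1$ and $\mu>0$, the function $\beta_\mu(p)$ is smooth, with both first partial derivatives positive. The function $J$ is strictly concave in $p$.

Consider $(\mu,\delta)=(\mu(0),0)$, where $\mu(0)>0$. The likelihood ratio is unbounded, so $\beta_\mu'(0+)=\infty$ and $0<p_*<1$. Strict concavity gives $\partial_pJ<0$ at $p_*$. The implicit function theorem then gives a smooth root $p(\mu,\delta)$ nearby, at which still $\partial_pJ<0$. By concavity it is the largest $p$ with $J\ge0$.

Since $\partial_\mu J>0>\partial_\delta J$, we have $\partial_\mu p>0>\partial_\delta p$. So $\beta_\mu(p(\mu,\delta))$ has positive derivative in $\mu$ and negative derivative in $\delta$. Since $\mu'(0)<0$, a first-order Taylor expansion finishes the proof. ∎
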